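\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\lec}{\lesssim}
\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{Co-rotational chiral skyrmions near harmonic maps:\\ a short proof by shooting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chiral skyrmions are topological solitons of planar ferromagnets with a
Dzyaloshinskii-Moriya interaction. For weak interaction, a theorem of Gustafson and Wang
gives a unique co-rotational energy minimizer, its distance from a harmonic map, and its
energy. We prove this theorem by elementary ODE arguments. A shooting argument traps one
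scalar quantity in an explicit strip. In the strip, a single exact identity yields the
asymptotics, and a known completion of squares yields minimality and uniqueness. No
compactness or resolvent estimates are needed. We also restore a $\log\log$ term which is
missing from the original statement of the energy formula.
\end{abstract}

\tableofcontents

\section{Introduction and Main Results}

\subsection{Magnetizations and their energy}

A planar ferromagnet is modelled by its {\it magnetization}, a map
$\hat m=(m_1,m_2,m_3):\R^2\to\Sph^2$. If its Dirichlet energy is finite, such a map has an
integer degree, the {\it Skyrmion number}
\[
  N=\frac1{4\pi}\int_{\R^2}\hat m\cdot(\p_2\hat m\times\p_1\hat m)\,dx .
\]
In the normalization of \cite{GW}, a chiral magnet has the energy
\[
  \int_{\R^2}\Big(\frac12|\nabla\hat m|^2+k\be\,(m_1\p_2m_3-m_2\p_1m_3)
  +\be^2\big(1-m_3-\tfrac\al2(1-m_3)^2\big)\Big)dx .
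\]
Here $k>0$ is the strength of the Dzyaloshinskii-Moriya interaction, $\al\le1$ weighs the
anisotropy against the applied field, and $\be>0$ sets the unit of length. With
$\hat k=(0,0,1)$, and $P$ the orthogonal projection onto $T_{\hat m}\Sph^2$, critical points
solve
\begin{equation}\label{ELfull}
  P\big[-\Delta\hat m+k\be\,\nabla\times\hat m+\be^2(\al-1-\al m_3)\hat k\big]=0 .
\end{equation}
Localized solutions of nonzero degree are called {\it chiral skyrmions}. They were predicted
in \cite{BY}, and obtained as minimizers of energies of this kind in \cite{Mel,DM}.

\subsection{Symmetric reduction}

In polar coordinates $(r,\theta)$, the {\it co-rotational} map with profile $u(r)$ is
\begin{equation}\label{corot}
  \hat m=(-\sin u\sin\theta,\ \sin u\cos\theta,\ \cos u).
\end{equation}
Its energy, divided by $2\pi$, equals
\[
  E_{k,\al,\be}(u)=\int_0^\infty e(u)\,r\,dr,\qquad
  e(u)=\frac12u_r^2+\frac{\sin^2u}{2r^2}+k\be\,u_r\sin^2u+\be^2V(u),
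\]
where
\begin{equation}\label{V}
  V(u)=1-\cos u-\frac\al2(1-\cos u)^2=\frac12\sin^2u+\frac{1-\al}2(1-\cos u)^2 .
\end{equation}
For $k<1$, Young's inequality and $\sin^2u\le2V(u)$ give
\begin{equation}\label{positive}
  e(u)\ge(1-k)\be^2V(u)\ge0,
\end{equation}
so the energy is well defined with values in $[0,\infty]$. Its Euler-Lagrange equation is
\begin{equation}\label{EL}
  v_{rr}+\frac{v_r}r-\frac{\sin v\cos v}{r^2}=\be^2V'(v)-k\be\,\frac{\sin^2v}r ,
\end{equation}
and dilations act by
\begin{equation}\label{scaling}
  E_{k,\al,\be}(u(s\,\cdot))=E_{k,\al,\be/s}(u),\qquad s>0 .
\end{equation}

\subsection{Main results}

When $\be=0$, the minimizers joining $u(0)=\pi$ to $u(\infty)=0$ have energy $2$, and are the
dilates of the harmonic map profile \cite{BP}
\[
  Q(r)=\pi-2\arctan r .
\]
Distances from $Q$ will be measured in the norms
\[
  \|\xi\|_X=\|\xi_r\|_{L^2}+\|\xi/r\|_{L^2},\qquad
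  \|\xi\|_{X^\infty}=\|\xi_r\|_{L^\infty}+\|\xi/r\|_{L^\infty},
\]
where $L^2=L^2((0,\infty),r\,dr)$. In the variable $\log r$, the space $X$ is $H^1(\R)$. Hence
every $u\in Q+X$ is locally absolutely continuous on $(0,\infty)$, with limits $u(0)=\pi$ and
$u(\infty)=0$. The class $Q+X$ is invariant under dilations.

Our purpose is to give a short proof of the main theorem of Gustafson and Wang
\cite[Theorem~1]{GW}.

\begin{thm}\label{main}
Fix $A>0$. There are $k_0,C>0$ such that the following hold whenever $0<k\le k_0$ and
$-A\le\al\le1$.
\begin{enumerate}
\item[(i)] For every $\be>0$, the functional $E_{k,\al,\be}$ has exactly one minimizer
$v_{k,\al,\be}$ in $Q+X$. The map \eqref{corot} with this profile is smooth on $\R^2$, solves
\eqref{ELfull}, and has $N=1$.
\item[(ii)] There is a scaling $\be\in(0,k/2]$ with
\begin{equation}\label{relation}
  k=\be\Big(2\log\frac1\be+O(1)\Big)
\end{equation}
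for which
\begin{equation}\label{rates}
  \|v_{k,\al,\be}-Q\|_X\le C\be,\qquad
  \|v_{k,\al,\be}-Q\|_{X^\infty}\le C\be^2\log\frac1\be .
\end{equation}
\item[(iii)] With this $\be$, the minimal energy is
\begin{align}
  E_{k,\al,\be}(v_{k,\al,\be})&=2-2\be^2\log\frac1\be+O(\be^2)\label{energy1}\\
  &=2-\frac{k^2}{2\big(\log\frac1k+\log\log\frac1k\big)}
   \bigg(1+O\Big(\frac1{\log\frac1k}\Big)\bigg).\label{energy2}
\end{align}
\end{enumerate}
All implied constants depend only on $A$.
\end{thm}

As in the proof in \cite{GW}, the scaling in (ii) is chosen after $k$ and $\al$ are given.

\begin{rem}\label{correction}
In the arXiv text of \cite{GW}, formula \eqref{energy2} is stated without the term
$\log\log\frac1k$. We do not prove that version, because it is false: by \eqref{energy2},
omitting the term causes a relative error of exact order $\log\log\frac1k\big/\log\frac1k$.
The computation in \cite[Section~3.8]{GW} ends with \eqref{energy1}, and the slip lies only in
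the conversion from $\be$ to $k$. A similar $\log\log$ correction appears in \cite{BMS}, for a
related thin-film model.
\end{rem}

\begin{rem}
The $X^\infty$ bound in \eqref{rates} is the one stated in \cite[Theorem~1]{GW}. The argument
given there yields the weaker bound $\be^2\log^2\frac1\be$; see \cite[Theorem~4]{GW}.
\end{rem}

Existence and uniqueness for $\al=0$ and small $k$ go back to Li and Melcher \cite{LM}. The
proof of the full theorem in \cite{GW} uses one compactness argument to find a minimizer, and
another to show that it approaches $Q$. The rates then come from a Lyapunov-Schmidt reduction
at a threshold resonance, which needs resolvent estimates for three operators. Uniqueness needs
difference versions of these estimates.

Recently, Duan \cite{Duan}, Di Fratta, Muratov, Simon and Slastikov \cite{DMSS}, and Li
\cite{Li} have used a {\it calibration} to prove that the skyrmion is the unique minimizer, up
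to translation, even without symmetry and for explicit ranges of $k$. In our notation their
main theorems treat $\al=0$, $\al=1$ and $\al<\frac12$, respectively, and do not address (ii)
or (iii). In each case one first obtains a monotone solution of \eqref{EL} (by continuation,
minimization and shooting, respectively), and a further ODE analysis then verifies the
inequalities which the calibration requires. In Duan's formulation, these say that
\begin{equation}\label{triangle}
  -v_r,\quad \frac{\sin v}r,\quad \be\sqrt{2V(v)}\quad
  \mbox{are the sides of a nondegenerate triangle for all } r>0 .
\end{equation}
Our proof of minimality uses their calibration, restricted to co-rotational maps. There it
takes only a few lines, which we give in full.

What is new here is a construction of the profile which delivers \eqref{triangle} and the
asymptotics at the same time. We write $v(r)=Q(re^{\phi(r)})$, and choose $\be$ so that
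$q=\phi_r$ never leaves the strip
\begin{equation}\label{strip}
  \ell(r)<q(r)<\be,\qquad \ell(r):=\max\Big(-\be,\ \be-\frac1r\Big).
\end{equation}
Monotonicity, exponential decay and \eqref{triangle} can all be read off from \eqref{strip}.
Moreover, within the strip an exact identity determines $q$ up to the radius $1/\be$, with a
controlled error (Lemma~\ref{key}). This one formula supplies the two alternatives of the
shooting argument, the relation \eqref{relation}, and both bounds in \eqref{rates}.

The unknown $e^{-\phi}=r\tan(v/2)$ was used in the matched asymptotics of Komineas, Melcher
and Venakides \cite{KMV}, who found \eqref{relation} formally for $\al=1$. Our identity is an
exact nonlinear counterpart of their integration of the near-field equation. The shooting step
is the simplest case of Wa\.zewski's principle \cite{Waz}, and uses only that an interval is
connected.

\subsection{Organization}

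Section~\ref{sec:exist} constructs the profile and proves \eqref{relation}.
Section~\ref{sec:rates} derives the bounds \eqref{rates}, then minimality and uniqueness, and
finally the energy. Two routine verifications are placed in Section~\ref{sec:app}. No result
of the papers cited above is assumed.

{\bf Remarks on notation}:

$\bullet$ from now on $-A\le\al\le1$ and $0<\be\le k\le k_0<1$, where $k_0=k_0(A)$ will be
decreased finitely many times;

$\bullet$ the constants in $\lec$ and $O(\cdot)$ depend only on $A$.

\section{Existence of a Co-rotational Skyrmion}\label{sec:exist}

\subsection{Equation for the local scale}

Set
\[
  v=Q(\rho),\qquad \rho=re^{\phi(r)},\qquad q=\phi_r .
\]
Then $0<v<\pi$ for $r>0$, and
\begin{equation}\label{trig}
  v_r=-\Big(\frac1r+q\Big)\sin v,\qquad \sin v=\frac{2\rho}{1+\rho^2},\qquad
  1\pm\cos v=\rho^{\pm1}\sin v .
\end{equation}
The left side of \eqref{EL} equals $\big(-q_r-\frac qr+(q^2+\frac{2q}r)\cos v\big)\sin v$.
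So \eqref{EL} is equivalent to
\begin{equation}\label{ric}
  q_r=q^2+\frac qr-\be^2+k\be\,\frac{\sin v}r+(1-\cos v)\Big(\al\be^2-q^2-\frac{2q}r\Big).
\end{equation}
The singular point $r=0$ is handled by a standard contraction, given in Section~\ref{app:ivp}:

\begin{lem}\label{ivp}
Equation \eqref{ric} has a solution which, near $r=0$, is given by a convergent power series
$\phi$ in $r^2$ with $\phi(0)=0$. The pair $(\phi,q)$ depends continuously on $\be$, uniformly
on compact subsets of its maximal interval of existence $[0,r_{\max})$.
\end{lem}

Since $q(0)=0$ and $\ell(0)=-\be$, this solution starts inside the strip. Let
$r_*\in(0,\infty]$ be maximal such that it exists and satisfies \eqref{strip} on $[0,r_*)$. If
$r_*<\infty$, then $\phi$ and $q$ are bounded on $[0,r_*)$, so the solution continues past
$r_*$. In that case either $q(r_*)=\be$, which we call an {\it upper exit}, or
$q(r_*)=\ell(r_*)$, a {\it lower exit}.

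For $0<r\le r_*$, the strip gives $|\phi|\le\be r$ and $(\log\rho)_r=\frac1r+q\ge\be$. Hence
\begin{equation}\label{rho}
  \frac re\le\rho\le er\quad\mbox{if } r\le\frac1\be,\qquad\qquad
  \rho\ge\frac{e^{\be r-2}}\be\ge\frac re\quad\mbox{if } r\ge\frac1\be .
\end{equation}

\subsection{The solution inside the strip}

The following lemma is the main step of the proof.

\begin{lem}\label{key}
There is $C_1=C_1(A)$ such that for $0<r\le\min(r_*,1/\be)$,
\begin{equation}\label{keyest}
  \Big|\,\frac q\rho-\frac{k\be}2+\be^2\log(1+r)\Big|\le C_1\be^2 .
\end{equation}
\end{lem}

\begin{proof}
Put $\mu=1+\cos v=\rho\sin v$ and
\[
  G=\mu^2\Big(\frac{k\be}2-\frac q\rho\Big)=\frac{k\be}2\mu^2-\mu\,q\sin v,\qquad G(0)=0 .
\]
By \eqref{trig} and \eqref{ric},
\[
  \mu_r=\Big(\frac1r+q\Big)\sin^2v,\qquad
  (q\sin v)_r=-\frac{1-\cos v}r\,q\sin v+k\be\,\frac{\sin^2v}r-\be^2V'(v).
\]
Since $\mu(1-\cos v)=\sin^2v$, all terms containing $1/r$ cancel in $G_r$, leaving
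\begin{equation}\label{identity}
  G_r=\mu\sin v\,\big[\be^2+k\be q\sin v-(\al\be^2+q^2)(1-\cos v)\big].
\end{equation}
Using $|q|\le\be$ and \eqref{rho}, we get
\[
  G_r=\be^2\,\frac{4\rho^3}{(1+\rho^2)^2}\Big(1+O\Big(\frac1{1+r}\Big)\Big).
\]
For $r\le1$ this gives $|G|\lec\be^2r^4\lec\be^2\mu^2$, which implies \eqref{keyest}. For
$r\ge1$, we have $1/\rho=e^{-\phi}/r=1/r+O(\be)$. Since $r\le1/\be$, it follows that
\[
  G_r=\be^2\Big(\frac4r+O(\be+r^{-2})\Big),\qquad G=\be^2\big(4\log r+O(1)\big).
\]
Multiplying by $\mu^{-2}=\frac14+O(r^{-2})$ gives \eqref{keyest}.
\end{proof}

Next we check that the solution cannot touch an edge of the strip without crossing it.

\begin{lem}\label{exit}
At an upper exit $q_r(r_*)>0$, and at a lower exit $q_r(r_*)<0$.
\end{lem}

\begin{proof}
For $1\le r\le r_*$, equation \eqref{ric}, together with $|q|\le\be$ and $\rho\ge r/e$, gives
\[
  q_r=q^2+\frac qr-\be^2+O\Big(\frac\be{r^2}\Big).
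\]
The expression $q^2+q/r-\be^2$ equals $\be/r$ when $q=\be$. It equals $-\be/r$ both when
$q=-\be$ and when $q=\be-1/r$. So the claim holds provided $r_*\ge r_0$, for a suitable
$r_0=r_0(A)\ge1$.

If $k_0$ is small, then $r_0\le1/(2\be)$, so $\ell=-\be$ on $[0,r_0]$. For
$r\le\min(r_*,r_0)$, Lemma~\ref{key} gives $|q|\lec k\be+\be^2\lec k_0\be$, and thus $|q|<\be$
for small $k_0$. Therefore $r_*>r_0$.
\end{proof}

\subsection{Shooting and the parameter relation}

\begin{prop}\label{shoot}
For each $k$ and $\al$ there is $\be\in(0,k/2]$, satisfying \eqref{relation}, for which
$r_*=\infty$.
\end{prop}

\begin{proof}
Introduce
\[
  \la=\frac k{2\be}-\log\frac1\be,\qquad \Lambda(r)=\log\frac1{\be(1+r)},\qquad M=C_1+4 .
\]
For $0<r\le\min(r_*,1/\be)$ we have
\begin{equation}\label{qformula}
  \Big|\frac q{\be^2\rho}-\la-\Lambda\Big|\le C_1,\qquad -1<\Lambda<\frac1{\be\rho}.
\end{equation}
The first inequality restates Lemma~\ref{key}. The bounds on $\Lambda$ follow from
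$\be(1+r)\le2$, from $\log x\le x/e$, and from $\rho\le er$.

As $\be$ runs over $(0,k/2]$, the number $\la$ decreases strictly from $+\infty$ to
$1+\log(k/2)$, which is less than $-M$ for small $k_0$. Hence
\[
  I=\{\be\in(0,k/2]:\ |\la|\le M\}
\]
is a compact interval with $\la=\pm M$ at its ends, and \eqref{relation} holds throughout $I$.
We apply \eqref{qformula} at the two ends, for $0<r\le\min(r_*,1/\be)$.
\begin{itemize}
\item If $\la=M$, then $q>3\be^2\rho>0\ge\ell$. At $r=1/\be$ this would give $q>3\be/e>\be$.
So $r_*<1/\be$, and the exit is an upper one.
\item If $\la=-M$, then $q<\be^2\rho\Lambda<\be$. At $r=1/\be$, where $\Lambda<0$, this would
give $q<0=\ell$. So $r_*<1/\be$, and the exit is a lower one.
\end{itemize}

The set of $\be\in I$ with an upper exit is relatively open. Indeed, by Lemma~\ref{exit} there
is $r'>r_*$ with $q(r')>\be$ and $q>\ell$ on $[0,r']$. These conditions force an upper exit,
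and by Lemma~\ref{ivp} they persist under small changes of $\be$. Likewise, at a lower exit
there is $r'>r_*$ with $q(r')<\ell(r')$ and $q<\be$ on $[0,r']$, because $\ell$ is
nondecreasing. So the set of $\be\in I$ with a lower exit is also relatively open. These two
sets are disjoint and nonempty, and therefore cannot cover the interval $I$.
\end{proof}

\begin{rem}
Proposition~\ref{shoot} proves \eqref{relation} in Theorem~\ref{main}.
\end{rem}

\section{Convergence Rates, Uniqueness and Energy}\label{sec:rates}

We now fix the value of $\be$ from Proposition~\ref{shoot}, so that $|\la|\le M$, and let $v$
be the corresponding solution of \eqref{EL}. By \eqref{strip}, \eqref{trig}, \eqref{rho} and
$Q(\rho)\le2/\rho$,
\begin{equation}\label{decay}
  v(0)=\pi,\qquad v_r<0\ \mbox{ on }(0,\infty),\qquad
  0<v\lec\be e^{-\be r}\ \mbox{ for } r\ge1/\be .
\end{equation}
Since also $|v_r|\le(\frac1r+\be)\sin v$ and $\sin v\lec r$ near $0$, the energy of $v$ is
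finite.

\subsection{Remainder estimates}

\begin{prop}\label{pointwise}
The difference $\xi=v-Q$ satisfies
\begin{equation}\label{ptwise}
  |\xi_r|+\frac{|\xi|}r+|q|\sin v\lec
  \begin{cases}\be^2(2+\Lambda(r)),& r\le1/\be,\\ r^{-2},& r\ge1/\be.\end{cases}
\end{equation}
Consequently $\|\xi\|_{X^\infty}\lec\be^2\log\frac1\be$ and
$\|\xi\|_X+\|q\sin v\|_{L^2}\lec\be$.
\end{prop}

\begin{proof}
By \eqref{trig}, $\xi_r=-q\sin v-(\sin v-\sin Q)/r$. So the first term in \eqref{ptwise} is at
most the sum of the other two.

Let $r\le1/\be$. By \eqref{qformula}, $|q|\lec\be^2r(2+\Lambda)$. The function $r(2+\Lambda)$
is increasing, since its derivative is $2+\Lambda-\frac r{1+r}>0$. Hence
$|\phi|\lec\be^2r^2(2+\Lambda)$. The claim follows, because $\sin v\lec1/r$ and, as
$|\phi|\le1$,
\[
  |\xi|=\Big|\int_0^{\phi}\sin Q(re^t)\,dt\Big|\lec\frac{|\phi|}r .
\]
For $r\ge1/\be$, \eqref{decay} gives $|\xi|\le v+Q\lec1/r$ and
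$|q|\sin v\lec\be^2e^{-\be r}\lec r^{-2}$.

The right side of \eqref{ptwise} is $O(\be^2\log\frac1\be)$ everywhere. Since
$\Lambda\le\log\frac1{\be r}$, the square of its $L^2$ norm is at most
\[
  \be^2\int_0^1\Big(2+\log\frac1t\Big)^2t\,dt+\int_{1/\be}^\infty\frac{dr}{r^3}\lec\be^2 .
  \qedhere
\]
\end{proof}

\subsection{Minimality and uniqueness}

\begin{prop}\label{unique}
The profile $v$ is the unique minimizer of $E_{k,\al,\be}$ in $Q+X$.
\end{prop}

The identity \eqref{squares} below is the co-rotational case of the calibration of
\cite{Duan,DMSS,Li}. In particular, our function $B$ is the function $F$ of \cite{Duan}.

\begin{proof}
By Proposition~\ref{pointwise}, $v\in Q+X$.

{\it Step 1: the triangle.} Divide the three lengths in \eqref{triangle} by $\sin v$. By
\eqref{V} and \eqref{trig}, they become
\[
  \frac1r+q,\qquad\frac1r,\qquad\omega:=\be\sqrt{1+(1-\al)\rho^{-2}} .
\]
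If $k_0e\sqrt{1+A}\le1$, then \eqref{strip} and $\rho\ge r/e$ give
\[
  |q|<\be\le\omega\le\be+\frac1r<\frac2r+q .
\]
Thus $\omega$ lies strictly between the difference and the sum of the other two lengths, which
is \eqref{triangle}.

{\it Step 2: completing the squares.} Let $R:(0,\pi)\to(0,\infty)$ be the inverse of $v$. For
$0<\vt<\pi$ put
\[
  y(\vt)=-R(\vt)\,v_r(R(\vt)),\qquad w(\vt)=\be\sqrt{2V(\vt)} .
\]
By Step 1 there is a nondegenerate triangle with base $y$ and other sides $\sin\vt$ and $Rw$.
Let $d>0$ be its height, and let $a$ and $Rb$ be the signed projections of those two sides on
the base. Then $a,b,d$ are smooth functions of $\vt\in(0,\pi)$, with
\begin{equation}\label{abd}
  y=a+Rb,\qquad \sin^2\vt=a^2+d^2,\qquad w^2=b^2+\frac{d^2}{R^2}.
\end{equation}
Define
\[
  B(\vt)=\frac{y^2-\sin^2\vt-R^2w^2}{2R}=ab-\frac{d^2}R .
\]
By \eqref{abd}, Cauchy-Schwarz and \eqref{V},
\begin{equation}\label{Bbound}
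  |a|\le1,\qquad |B|\le w\sin\vt\le2\be V(\vt).
\end{equation}
Multiplying \eqref{EL} by $r^2v_r$ gives the Pohozaev identity
\begin{equation}\label{poho}
  \big(rB(v)\big)_r=\frac12\big(r^2v_r^2-\sin^2v-2\be^2r^2V(v)\big)_r
  =-k\be\,rv_r\sin^2v-2\be^2rV(v).
\end{equation}
At $r=R(\vt)$ this reads $B-yB'=k\be y\sin^2\vt-Rw^2$. Since $B+Rw^2=by$ by \eqref{abd}, we
conclude that
\[
  B'=b-k\be\sin^2\vt .
\]
Now let $u\in Q+X$, and evaluate $a,b,d,R$ at $u(r)$. Almost everywhere on $\{0<u<\pi\}$,
\begin{equation}\label{squares}
  r\,e(u)=\frac r2\Big(u_r+\frac ar+b\Big)^2+\frac r2\,d^2\Big(\frac1r-\frac1R\Big)^2
  -a\,u_r-\big(rB(u)\big)_r .
\end{equation}
Indeed, by \eqref{abd} the two squares add up to
$\frac r2u_r^2+\frac{\sin^2u}{2r}+\frac r2w^2+(a+rb)u_r+B$, while
$(rB(u))_r=B+r(b-k\be\sin^2u)u_r$. When $u=v$ we have $R=r$ and $u_r=-y/r$, so both squares
vanish.

{\it Step 3: integration.} Suppose $u$ has finite energy. Let $r_2\in(0,\infty]$ be its first
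zero, with $r_2=\infty$ if there is none. Let $r_1$ be the last point of $[0,r_2)$ at which
$u=\pi$. Then $0<u<\pi$ on $(r_1,r_2)$, with limits $\pi$ and $0$ at the ends.

By \eqref{Bbound}, $rB(u)$ tends to zero at $r_1$, and at $r_2$ if $r_2<\infty$. If
$r_2=\infty$, it tends to zero along a sequence $r\to\infty$, since $rV(u)$ is integrable by
\eqref{positive}. We integrate \eqref{squares} over compact intervals increasing to
$(r_1,r_2)$, and use $e(u)\ge0$ elsewhere. This gives
\[
  E_{k,\al,\be}(u)\ge\int_0^\pi a(\vt)\,d\vt
  +\frac12\int_{r_1}^{r_2}d(u)^2\Big(\frac1r-\frac1{R(u)}\Big)^2r\,dr .
\]
For $u=v$ nothing has been discarded, and $E_{k,\al,\be}(v)=\int_0^\pi a\,d\vt$. So $v$ is a
minimizer. If $u$ is any minimizer, then $R(u(r))=r$ on $(r_1,r_2)$ because $d>0$; that is,
$u=v$ there. Since $0<v<\pi$ on $(0,\infty)$, this forces $r_1=0$ and $r_2=\infty$.
\end{proof}

\begin{rem}
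By \eqref{scaling}, the unique minimizer for any other value of $\be$ is a dilate of $v$.
Together with the verification in Section~\ref{app:map},
Propositions~\ref{shoot}--\ref{unique} therefore prove parts (i) and (ii) of
Theorem~\ref{main}.
\end{rem}

\subsection{Energy asymptotics}

By \eqref{trig}, the exchange density is
\[
  \frac r2\Big(v_r^2+\frac{\sin^2v}{r^2}\Big)=(\cos v)_r+\frac r2q^2\sin^2v .
\]
Integrating \eqref{poho} over $(0,\infty)$ shows that the chiral term of the energy equals
$-2\be^2\int_0^\infty V(v)\,r\,dr$. Hence
\[
  E_{k,\al,\be}(v)=2+\frac12\|q\sin v\|_{L^2}^2-\be^2\int_0^\infty V(v)\,r\,dr .
\]
The middle term is $O(\be^2)$ by Proposition~\ref{pointwise}. In the last integral, the ranges
$r\le1$ and $r\ge1/\be$ contribute $O(1)$, the latter by \eqref{decay}. For $1\le r\le1/\be$
we have $V(v)=2\rho^{-2}+O(\rho^{-4})$ and $|\phi|\le\be r$, so that
\[
  rV(v)=\frac2r+O(\be+r^{-3}).
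\]
The integral is therefore $2\log\frac1\be+O(1)$, which proves \eqref{energy1}.

Finally, put $L=\log\frac1\be$. By \eqref{relation}, $k=2\be(L+O(1))$, and so
\[
  2\be^2L+O(\be^2)=\frac{k^2}{2L}\Big(1+O\Big(\frac1L\Big)\Big),\qquad
  \log\frac1k=L-\log L+O(1).
\]
The second relation gives $L=\log\frac1k+\log\log\frac1k+O(1)$, and \eqref{energy2} follows.
This proves part (iii), and with it Theorem~\ref{main}. \hfill$\Box$

\section{Appendices}\label{sec:app}

\subsection{The singular initial value problem}\label{app:ivp}

\begin{proof}[Proof of Lemma~\ref{ivp}]
By \eqref{trig}, equation \eqref{ric} can be written $q_r+3q/r=F(r,\phi,q)$, where
\[
  F(r,\phi,q)=q^2-\be^2+\frac{2\big(k\be e^\phi+\al\be^2-q^2+2re^{2\phi}q\big)}{1+r^2e^{2\phi}} .
\]
So it suffices to find a fixed point of
\[
  (Tq)(r)=r\int_0^1t^3F\big(tr,\phi(tr),q(tr)\big)\,dt,\qquad \phi(r)=\int_0^rq .
\]
For complex $|r|,|\phi|\le\frac12$ and $|q|\le1$, the function $F$ is holomorphic, and it is
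bounded together with its first derivatives, uniformly in the parameters. For small
$\delta=\delta(A)$, the map $T$ is therefore a uniform contraction of the closed unit ball of
bounded holomorphic functions on $\{|r|<\delta\}$. Its fixed point depends continuously on
$\be$.

Since $F(-r,\phi,-q)=F(r,\phi,q)$, the map $T$ preserves odd functions with real Taylor
coefficients. The fixed point is thus of this kind, and $\phi$ is a real power series in
$r^2$. For real $r\ge\delta/2$ the system for $(\phi,q)$ is smooth, and the usual theorems on
continuation and continuous dependence apply.
\end{proof}

\subsection{The full Euler-Lagrange equation}\label{app:map}

Here we check the assertions about the map $\hat m$ in Theorem~\ref{main}(i). By \eqref{trig},
the map \eqref{corot} with profile $v$ is
\[
  \hat m(x)=\frac{\big(-2e^\phi x_2,\ 2e^\phi x_1,\ e^{2\phi}|x|^2-1\big)}{1+e^{2\phi}|x|^2},
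  \qquad\phi=\phi(|x|),
\]
which is smooth on $\R^2$ by Lemma~\ref{ivp}. Let
$\hat e=(-\cos v\sin\theta,\ \cos v\cos\theta,\ -\sin v)$. As in \cite[Section~4.2]{GW},
differentiation gives, for $x\ne0$,
\[
  P\Delta\hat m=\Big(v_{rr}+\frac{v_r}r-\frac{\sin v\cos v}{r^2}\Big)\hat e,\qquad
  \nabla\times\hat m=v_r\hat m+\frac{\sin v}r\,\hat k,\qquad
  P\hat k=-\sin v\;\hat e .
\]
Since $P\hat m=0$ and $V'(v)=(1-\al+\al\cos v)\sin v$, equation \eqref{EL} implies
\eqref{ELfull} for $x\ne0$, and then at $x=0$ by continuity. Lastly,
$\hat m\cdot(\p_2\hat m\times\p_1\hat m)=\frac1r(\cos v)_r$, so
$N=\frac12(\cos0-\cos\pi)=1$.

\end{document}
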